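\documentclass{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\title{Pushdown structure is invisible to two-way automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{proof}[1][]{\par\medskip\noindent{\bf Proof#1.} }{\hfill$\rule{2mm}{2mm}$\par\medskip}

\newcommand{\oa}{\diamondsuit}
\newcommand{\ca}{\overline{\diamondsuit}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\tr}[3]{[#1\,|\,#2\,|\,#3]}
\newcommand{\opa}{\mathtt{a}}
\newcommand{\opb}{\mathtt{b}}
\newcommand{\lft}{\mathsf{L}}
\newcommand{\rgt}{\mathsf{R}}
\newcommand{\Eval}{\mathrm{Eval}}
\newcommand{\Add}{\mathrm{Add}}

\begin{document}

\maketitle

\begin{abstract}
A visibly pushdown language can be recognized with a constant number of bits
per level of nesting. We show that this memory is needed even by a machine
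which may walk back and forth over its input for as long as it likes. There is
a fixed visibly pushdown language for which every non-deterministic two-way
automaton that is correct up to nesting depth $h$ has $2^{\Omega(h)}$ states.
With $p$ layers of alternation, the memory needed is $\Theta(h/p)$ bits, up to
an additive $O(\log h)$. We also determine the regular classes of trees on
which such a bound holds. On all the other classes, binary trees among them,
every visibly pushdown language can be recognized deterministically with
$O(h/\log\log h)$ bits.
\end{abstract}

\section{Introduction}

Finite automata process words with a fixed amount of memory. Much of the data
stored in words is hierarchical, however: programs, formulas and XML documents
are trees written down with brackets. Regular sets of trees then become
\emph{visibly pushdown languages} (VPLs) \cite{visibly}. They are recognized by
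keeping one stack symbol for each open bracket. On words of nesting depth at
most $h$ this takes $O(h)$ bits, that is, a finite automaton with $2^{O(h)}$
states.

Much work has gone into understanding when the stack can be avoided. Segoufin
and Vianu \cite{sv} asked when a finite automaton can validate a well formed
XML document. Kopczy\'nski \cite{invisible} showed that padding hides the shape
of a tree from any finite automaton, and deduced that regular separability of
VPLs is undecidable. The question of Segoufin and Vianu has recently been shown
undecidable as well \cite{streamability}.

These results concern constant memory. To measure how hard the tree is to see,
we should let the memory grow with $h$, and then it matters whether the input
can be read again.

\begin{quote}
A machine may move freely over a word of depth at most $h$, but may not write
on it. Does it still need as much memory as the stack would take?
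\end{quote}

Grohe, Koch and Schweikardt \cite{gks} used communication complexity to show
that the memory times the number of head reversals must be $\Omega(h)$. With
unlimited reversals, no argument about a single cut of the input can give such
a bound. The two sides can work through the stack level by level, exchanging
messages of $O(\log h)$ bits. Moreover, every VPL is in logarithmic space
\cite{bv}, so hard inputs must be exponentially long in $h$.

In this paper we show that the answer is nevertheless yes. For every $k \geq 2$
there is a VPL, recognized with $O(k)$ states and stack symbols, for which a
non-deterministic two-way automaton needs $\frac12 k^{\lfloor h/2 \rfloor}$
states to be correct up to depth $h$. With $p$ layers of alternation it needs
$\frac12 k^{\lfloor h/2p \rfloor}$ states, and $k^{O(\lceil h/p\rceil)} h$
states per layer suffice. We are not aware of any earlier superpolynomial lower
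bound for this problem, even for deterministic two-way automata.

The answer changes if the input is promised to be, for example, a binary tree.
We classify all promises which are themselves VPLs. Either the lower bound
survives, or $O(h/\log\log h)$ bits suffice for every VPL, and one can decide
which case holds.

The closest earlier result is the theorem of Boja\'nczyk and Colcombet
\cite{bc} that non-deterministic tree-walking automata do not recognize all
regular tree languages. It was extended to pebble automata \cite{bsss} and to
nested tree-walking automata \cite{tcs}. A tree-walking automaton can be
simulated on the flattened tree with $O(h)$ states, so our theorem contains the
result of \cite{bc}, with a new proof and an exponential margin.

{\bf Sources of the ideas.} We use the classical monoid of behaviours of a
two-way automaton \cite{shepherdson,birget}. Padding with idempotents is the
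method of \cite{invisible,bc}. Decomposing an idempotent relation along its
loops is classical too; loops are analysed in \cite{bc}, and chains of
idempotent relations in \cite{jecker}. Our use of Ramsey's theorem follows
\cite{bs}, and removing one layer at a time follows \cite{bsss,tcs}. The new
ingredient is a distance between behaviours which shrinks by a factor of $k$
with each level of nesting. The algorithm in Section~\ref{sec:why} applies
known techniques for computing with registers whose contents must be restored
\cite{boc,cleve,catalytic,cm,hpr}.

\section{Preliminaries}

We consider words over $\Sigma \cup \{\oa,\ca\}$, where $\oa$ and $\ca$ are the
opening and the closing bracket. A word is \emph{well matched} if its brackets
are balanced. Its \emph{depth} is the largest number of simultaneously open
brackets. A pair of matching brackets is a \emph{node}, and the word between
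them is its \emph{content}. The nodes form a tree under an extra root, whose
content is the whole word. A \emph{context} is a pair $(x,y)$ such that $xy$ is
well matched.

A \emph{stepwise automaton} has a finite set of states $S$, an initial state
$s_I$, a set of final states, and functions $\lambda: S \times \Sigma \to S$
and $\eta: S \times S \to S$. Well matched words act on $S$ from left to right,
by
\[
s \cdot t = \lambda(s,t) \ \ (t \in \Sigma), \qquad
s \cdot \oa w \ca = \eta(s, s_I \cdot w).
\]
The word $w$ is accepted if $s_I \cdot w$ is final. These automata accept
exactly the VPLs of well matched words over our alphabet \cite{visibly,tata},
and by a VPL we always mean such a language.

\begin{definition}
A \emph{two-way automaton with $p$ layers} has a finite set of states
partitioned into layers $Q_1, \ldots, Q_p$, an initial state, a set of final
states, and transitions $(q,t,Z,q',m)$. Here $q$ and $q'$ lie in the same layer
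$Q_j$, $t$ is a letter or an end marker,
$Z \subseteq Q_1 \cup \ldots \cup Q_{j-1}$, and $m \in \{-1,0,1\}$. The
\emph{width} of the automaton is the size of its largest layer.
\end{definition}

The input is placed between end markers. A configuration is a pair $(q,i)$ of a
state and a position. Acceptance is defined by induction on the layer. The
transition above is \emph{enabled} at position $i$ if this position carries
$t$, and $Z$ is the set of all states $r$ of lower layers for which $(r,i)$ is
accepting. It then leads from $(q,i)$ to $(q',i+m)$. A configuration is
\emph{accepting} if enabled transitions lead from it to a final state. The
input is accepted if the initial state on the left end marker is an accepting
configuration.

For $p=1$ this is the usual non-deterministic two-way automaton. An alternating
two-way automaton with $n$ states, whose computations all halt and alternate
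fewer than $p$ times, becomes an automaton with $p$ layers and width $O(n)$:
count the alternations, and let the universal layers search for a rejecting
computation.

An automaton \emph{separates $L$ from $L'$ up to depth $h$} if, among the words
of depth at most $h$, it accepts all those in $L$ and none of those in $L'$.

Our hard language consists of Boolean formulas over a single kind of gate. Fix
$k \geq 2$. The \emph{gate} takes any number $N \geq 2$ of bits
$x_1, \ldots, x_N$. It has a counter with values in $\{0,\ldots,8k\}$,
initially $0$, and two operations:
\begin{itemize}
\item $\opa$ adds $1$ modulo $8k+1$;
\item $\opb$ changes $0$ to $1$, and leaves all other values unchanged.
\end{itemize}
For $i = 3, \ldots, N$ in this order, the gate performs $\opa$ if $i$ is odd
and $x_i \neq x_1$, and it performs $\opb$ if $i$ is even and $x_i \neq x_2$.
It outputs the parity of the final value of the counter.

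A \emph{formula} is $0$, $1$, or $\oa w_1 \ca \ldots \oa w_N \ca$, where
$N \geq 2$ and the $w_i$ are formulas. In the last case, its value is the
output of the gate on the values of the $w_i$. Let $L_k^0$ and $L_k^1$ be the
sets of formulas with value $0$ and $1$. Each is accepted by a stepwise
automaton with $64k+14$ states. It remembers $x_1$, $x_2$, the parity of $i$
and the counter, and has six more states for the start, a leaf, a single child,
and malformed input.

We can now state the main result.

\begin{theorem}\label{main}
Let $k \geq 2$ and $p,h \geq 1$. The least width $n$ of a two-way automaton
with $p$ layers which separates $L_k^1$ from $L_k^0$ up to depth $h$ satisfies
\[
\tfrac12\, k^{\lfloor h/2p \rfloor} \ \leq\ n \ \leq\
O\big(h \cdot (64k+14)^{\lceil h/p \rceil + 2}\big).
\]
\end{theorem}

\section{Proof}

The upper bound is the easy direction, and it holds for every VPL.

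\begin{lemma}\label{easy}
The language of a stepwise automaton with $m \geq 2$ states is separated from
the other well matched words, up to depth $h$, by a two-way automaton with $p$
layers and width $O(h\, m^{\lceil h/p \rceil+2})$.
\end{lemma}

\begin{proof}
Let $d = \lceil h/p \rceil$. For each $s \in S$, layer $j$ has a state which
tests whether $s_I \cdot w = s$, when started at a node whose content $w$ has
depth at most $jd$. The test scans $w$ and simulates the stepwise automaton
with a stack of at most $d$ states. Suppose that it meets an opening bracket
when the stack is full. Then $j>1$, and the content of this node has depth at
most $(j-1)d$. The test obtains the result for this node from layer $j-1$, and
skips to the matching bracket using a counter bounded by $h$. Layer $p$ handles
the root.
\end{proof}

The rest of this section proves the lower bound. Fix $k$ and a set $Q$ of $n$
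states.

A \emph{port} is an element of $Q \times \{\lft,\rgt\}$. A \emph{behaviour} is
a set of pairs (entry, outcome), where the entry is a port, and the outcome is
a port or $\top$. A behaviour describes the runs inside a factor of the input.
For example, $((q,\lft),(r,\rgt))$ says that a run which enters from the left
in state $q$ can leave to the right in state $r$. The outcome $\top$ says that
it can reach a final state without leaving.

Place several behaviours in a row. A \emph{path} is a sequence of their pairs
in which an outcome $(q,\rgt)$ is followed by the entry $(q,\lft)$ of the next
behaviour, and an outcome $(q,\lft)$ by the entry $(q,\rgt)$ of the previous
one. The \emph{product} of the row consists of the end points of those paths
which start at one of the two ends of the row, and finish at one of the ends or
in $\top$. This makes the behaviours a finite monoid $B$, whose unit $1$ passes
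every state straight through. The product is monotone with respect to
inclusion. We fix $\omega \geq 1$ such that $\beta^\omega$ is idempotent for
all $\beta \in B$.

A \emph{program} on $m$ bits is a function $P: \{0,1\}^m \to B$ of the form
\[
P(x_1 \ldots x_m) = P_1(x_1) \cdots P_m(x_m),
\]
with arbitrary $P_i : \{0,1\} \to B$. Given $N$, we regard a string of
$N^\ell$ bits as the leaves of the complete $N$-ary formula of depth $\ell$,
and so we can speak of its value.

\begin{lemma}\label{collision}
There is an $N$ with the following property. If $k^d > 2n$, then for every
program $P$ on $N^{2d}$ bits there are inputs $x$ and $y$ with different values
such that $P(x) = P(y)$.
\end{lemma}

We first show that this lemma gives the lower bound.

\begin{proof}[ of Theorem \ref{main}]
Let $d = \lfloor h/2p \rfloor$, and take an automaton with $p$ layers and width
$n < k^d/2$. We may assume that every layer has exactly $n$ states. We will
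find two complete $N$-ary formulas of depth $2pd$ which have different values,
and which are both accepted or both rejected.

We proceed in stages $\ell = 0, \ldots, p$. At stage $\ell$, the places
occupied by the subformulas of depth $2d\ell$ are called \emph{blocks}. For
each block we choose two \emph{fillings}: complete $N$-ary formulas of depth
$2d\ell$, one with value $0$ and one with value $1$. An \emph{$\ell$-word} is
obtained by putting one of its two fillings into each block. We maintain the
following property.

\begin{quote}
$(*)$ Let $q \in Q_1 \cup \ldots \cup Q_\ell$. Among the $\ell$-words, whether
$(q,i)$ is accepting depends only on the filling of the block which contains
$i$. If $i$ lies in no block, it does not depend on the $\ell$-word at all.
\end{quote}

At stage $0$ the fillings are $0$ and $1$, and $(*)$ is vacuous. Suppose that
stage $\ell < p$ is complete. By $(*)$, the enabled transitions of layer
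$\ell+1$ are fixed outside the blocks, and inside a block they depend only on
its filling. A block of stage $\ell+1$ consists of $N^{2d}$ old blocks and some
brackets. Its behaviour in layer $\ell+1$ is therefore a program in the values
of these old blocks; the behaviours of the brackets are absorbed into the
neighbouring $P_i$. Lemma~\ref{collision} gives two fillings with different
values and the same behaviour. We choose them separately for each new block.

Every $(\ell+1)$-word is an $\ell$-word, so $(*)$ still holds for the first
$\ell$ layers. Consider layer $\ell+1$. A run which starts outside the new
blocks consists of steps outside the blocks and of visits to blocks. The
possible steps and the behaviours of the blocks are the same in all
$(\ell+1)$-words, so $(*)$ holds outside the blocks. A configuration inside a
block is accepting iff some run within the block reaches a final state, or
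leaves the block to an accepting configuration. The positions adjacent to a
block are brackets or end markers which lie in no block. So $(*)$ holds inside
the blocks too.

At stage $p$ the whole formula is one block, and the left end marker lies
outside it. By $(*)$, the automaton gives the same answer on its two fillings.
\end{proof}

To prove Lemma \ref{collision}, we measure how much of one behaviour is missing
from another. A \emph{rectangle of $\beta$} is a subset of $\beta$ of the form
$X \times Y$. Let $\cost(\beta,\gamma)$ be the least number of rectangles of
$\beta$ which together cover $\beta \setminus \gamma$. The cost is at most
$2n$, since one rectangle per entry suffices. It is $0$ iff
$\beta \subseteq \gamma$.

\begin{lemma}\label{context}
$\cost(\alpha\beta\alpha', \alpha\gamma\alpha') \leq \cost(\beta,\gamma)$ for
all $\alpha,\alpha',\beta,\gamma \in B$.
\end{lemma}

\begin{proof}
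Take a least cover of $\beta \setminus \gamma$. For a rectangle $X \times Y$ in
it, let $X'$ be the set of entries of the row $\alpha,\beta,\alpha'$ from which
a path can enter $\beta$ at a port of $X$. Let $Y'$ be the set of outcomes of
the row which can be reached once $\beta$ has produced an outcome in $Y$. Then
$X' \times Y'$ is a rectangle of $\alpha\beta\alpha'$, and it contains the end
points of every path across the row which uses a pair of $X \times Y$. A path
which uses none of the rectangles is also a path of the row
$\alpha,\gamma,\alpha'$.
\end{proof}

The next lemma is the core of the argument. If two behaviours are close to an
idempotent, then a chain of idempotents built from them can lose only a little
in total, however long the chain is and however often the two are used.

\begin{lemma}\label{chain}
Let $e \in B$ be idempotent. Let $a = eae$ and $b = ebe$ satisfy
$\cost(e,a) \leq \delta$ and $\cost(e,b) \leq \delta$. Let
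$e = e_0, e_1, \ldots, e_M$ be idempotents, each a product of copies of $e$,
$a$ and $b$, such that $e_{j+1} = e_j e_{j+1} e_j$ for all $j<M$. Then
\[
\sum_{j<M} \cost(e_j,e_{j+1}) \leq 8\delta .
\]
\end{lemma}

\begin{proof}
Since $e_{j+1} = e_j e_{j+1} = e_{j+1} e_j$, a pair of $e_j$ which ends in
$\top$, or which leaves on the side where it entered, is also a pair of
$e_{j+1}$. It remains to cover the missing pairs which go from one side to the
other. We cover those going from left to right with $4\delta$ rectangles in
total. The other direction is symmetric.

\medskip\noindent{\it Traversals.}
Let $\tr\alpha\beta\gamma$ be the set of pairs of states $(q,r)$ such that some
path in the row $\alpha,\beta,\gamma$ starts by entering $\beta$ from the left
in state $q$, and finishes by leaving $\beta$ to the right in state $r$. In
between, the path may visit $\alpha$ and $\gamma$. Thus
$T(\beta) = \tr1\beta1$ is the left-to-right part of $\beta$. We compose
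relations from left to right. We have
\begin{eqnarray}
\tr\alpha\beta\gamma &\subseteq& \tr{\alpha'\alpha}\beta{\gamma\gamma'},
\label{grow}\\
\tr\alpha{\beta\beta'}\gamma
 &=& \tr\alpha\beta{\beta'\gamma} \circ \tr{\alpha\beta}{\beta'}\gamma
\label{cut}\\
 &=& \tr\alpha\beta1 \circ \tr{\alpha\beta}{\beta'}\gamma
\label{first}\\
 &=& \tr\alpha\beta{\beta'\gamma} \circ \tr1{\beta'}\gamma .
\label{last}
\end{eqnarray}
For the equalities, cut the path where it passes from $\beta$ to $\beta'$: at
any such moment for (\ref{cut}), at the first one for (\ref{first}), and at the
last one for (\ref{last}).

\medskip\noindent{\it Classes.}
Let $f$ be idempotent, and put $E_f = \tr fff$. By (\ref{cut}),
$E_f \circ E_f = E_f$. By (\ref{last}) and (\ref{first}),
\begin{equation}\label{loop}
E_f = E_f \circ T(f) \circ E_f .
\end{equation}
Call $q$ \emph{$f$-recurrent} if $(q,q) \in E_f$. Two such states are in the
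same \emph{$f$-class} if $E_f$ relates them in both directions. Since
$E_f = E_f^{\,n+2}$, the pigeonhole principle shows that for each
$(s,t) \in E_f$ there is an $f$-recurrent $q$ with $(s,q),(q,t) \in E_f$.

For an $f$-class $C$ and $q \in C$, let
\[
X_C = \{s : (s,q) \in \tr1ff\}, \qquad Y_C = \{t : (q,t) \in \tr ff1\}.
\]
By (\ref{cut}), $\tr1ff \circ E_f = \tr1ff$ and $E_f \circ \tr ff1 = \tr ff1$.
So these sets do not depend on the choice of $q$. Also
$T(f) = \tr1ff \circ \tr ff1 = \tr1ff \circ E_f \circ \tr ff1$, and therefore
\begin{equation}\label{union}
T(f) = \bigcup_C X_C \times Y_C .
\end{equation}

\medskip\noindent{\it One step of the chain.}
Let $f = e_j$ and $g = e_{j+1}$, so that $g = fg = gf$. Call an $f$-class $C$
\emph{kept} if $X_C \times Y_C \subseteq T(g)$, and \emph{lost} otherwise. Let
$l_j$ be the number of lost classes. By (\ref{union}), their rectangles cover
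$T(f) \setminus T(g)$. So we have to show that $\sum_j l_j \leq 4\delta$.

Let $G = \tr gfg$. By (\ref{grow}), $G$ contains $E_f$, $\tr1ff$ and $\tr ff1$.
By (\ref{cut}),
\begin{equation}\label{absorb}
G \circ E_g = E_g \circ G = E_g .
\end{equation}
In particular, an $f$-class which meets a $g$-class is contained in it. We
claim:
\begin{quote}
$(\dagger)$ Every $g$-class contains a kept $f$-class, or at least two
$f$-classes.
\end{quote}
By (\ref{first}) and (\ref{last}),
\begin{equation}\label{three}
T(g) = T(fgf) = T(f) \circ \tr fgf \circ T(f).
\end{equation}
Let $q$ be $g$-recurrent. By (\ref{loop}) for $g$, and by (\ref{three}), there
are states such that
\[
q \xrightarrow{E_g} s \xrightarrow{T(f)} t \xrightarrow{\tr fgf} s'
\xrightarrow{T(f)} t' \xrightarrow{E_g} q .
\]
By (\ref{union}), $(s,t) \in X_C \times Y_C$ and
$(s',t') \in X_{C'} \times Y_{C'}$ for some $f$-classes $C$ and $C'$. Take
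$r \in C$ and $r' \in C'$. The pairs $(s,r)$, $(r,t)$, $(s',r')$ and $(r',t')$
are in $G$, and $(t,s')$ is in $E_g$ by (\ref{grow}). By (\ref{absorb}), $E_g$
contains $(q,r)$, $(r,r')$ and $(r',q)$. So $C$ and $C'$ both lie in the
$g$-class of $q$. If $C \neq C'$, we are done. If $C = C'$, then $t \in Y_C$
and $s' \in X_C$. So $T(f)$ leads from every state of $X_C$ to $t$, and from
$s'$ to every state of $Y_C$. By (\ref{three}), $C$ is kept. This proves
$(\dagger)$.

\medskip\noindent{\it Safe classes.}
Call a state $q$ \emph{safe} if $(q,q) \in \tr e\beta e$ for each
$\beta \in \{e,a,b\}$. By (\ref{grow}) and (\ref{cut}), the same then holds for
every product $\beta$ of these three. In particular, a safe state is
$e_j$-recurrent for all $j$. Call an $e_j$-class \emph{safe} if it contains a
safe state, and let $m_j$ be the number of $e_j$-classes which are not safe.

A safe class is kept. Indeed, with $f$ and $g$ as above, let $q \in C$ be safe,
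$s \in X_C$ and $t \in Y_C$. Then
\[
s \xrightarrow{\tr1ff} q \xrightarrow{\tr ege} q \xrightarrow{\tr ff1} t ,
\]
so $(s,t) \in T(fgf) = T(g)$ by (\ref{grow}) and (\ref{cut}).

Next we show that $m_0 \leq 2\delta$. For each $e$-class $C$ choose
$q_C \in C$. By (\ref{loop}), there are states such that
\[
q_C \xrightarrow{E_e} s_C \xrightarrow{T(e)} t_C \xrightarrow{E_e} q_C .
\]
Suppose that one rectangle of $e$ contains the left-to-right pairs $(s_C,t_C)$
and $(s_{C'},t_{C'})$. Then $T(e)$ contains $(s_C,t_{C'})$ and $(s_{C'},t_C)$,
so $C = C'$ by (\ref{loop}). As $\cost(e,a) \leq \delta$, at most $\delta$
classes have $(s_C,t_C) \notin T(a)$. For every other class, (\ref{grow}) and
(\ref{cut}) give $(q_C,q_C) \in \tr e{eae}e = \tr eae$. The same holds for $b$.
So all but at most $2\delta$ of the states $q_C$ are safe.

\medskip\noindent{\it Counting.}
Give weight $1$ to each unsafe $e_j$-class which is kept, and weight $\frac12$
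to each lost class. All lost classes are unsafe, so the total weight is
$m_j - l_j/2$. An unsafe $e_{j+1}$-class contains only unsafe $e_j$-classes,
and by $(\dagger)$ their weights add up to at least $1$. Hence
$m_{j+1} \leq m_j - l_j/2$. Summing over $j$ gives
$\sum_j l_j \leq 2m_0 \leq 4\delta$.
\end{proof}

The gate was chosen so that it distinguishes consecutive members of a chain of
length $8k$. Define words over $\{\opa,\opb\}$ by
\[
u_0 = \epsilon, \qquad
u_{j+1} = (u_j\ \opa^{8k+1-j}\, \opb\, \opa^{j}\ u_j)^\omega \quad (0 \leq j < 8k).
\]
On the counter, $\opa^{8k+1-j} \opb \opa^j$ changes $j$ to $j+1$ and fixes all
other values. By induction, $u_j$ maps each value $i$ to $\max(i,j)$. So a gate
which performs the operations $u_j$ outputs $j \bmod 2$.

A \emph{$\delta$-pair} for a program $P$ is a pair $(x,y)$ of inputs with
different values such that $\cost(P(x),P(y)) \leq \delta$. It is
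\emph{decreasing} if $P(y) \subseteq P(x)$. A program on $N^{\ell+1}$ bits is
the product of $N$ programs on $N^\ell$ bits, which we call its
\emph{children}.

\begin{lemma}\label{shrink}
There is an $N$, depending only on $n$ and $k$, such that the following holds
for all $\ell$ and $\delta$. If every child of a program $P$ on $N^{\ell+1}$
bits has a $\delta$-pair, then $P$ has a $(\delta/k)$-pair. If the pairs of all
the children are decreasing, then so is the pair of $P$.
\end{lemma}

\begin{proof}
Let $R = 2|u_{8k}|+1$. By Ramsey's theorem, there is an $m$ such that every
colouring of the pairs from an $m$-element set with $|B|^3$ colours has a
monochromatic subset of size $R+1$. Let $N = 8m+2$.

For $c = 1, \ldots, 4m$, \emph{couple} number $c$ consists of the children
$2c+1$ and $2c+2$. Look at the values of the first components of their two
$\delta$-pairs. We can select $m$ couples for which these are the same two bits
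$(v_1,v_2)$.

Define the \emph{default input} of $P$ as follows. Every odd child receives the
component of its $\delta$-pair which has value $v_1$, and every even child the
component which has value $v_2$. On this input the top gate performs no
operation. The children in the selected couples receive their first components.
\emph{Switching} such a child to its second component makes the gate perform
$\opa$ if the child is odd, and $\opb$ if it is even.

For selected couples $c < c'$, consider the product of the behaviours of the
children in couples $c, c+1, \ldots, c'-1$. Colour the pair $\{c,c'\}$ with
three versions of this product: the default one, the one with the odd child of
$c$ switched, and the one with the even child of $c$ switched. We obtain
$c_0 < \ldots < c_R$ such that all their pairs have the same colour
$(e,a',b')$. Considering $c_0$, $c_1$ and $c_2$ shows that $ee = e$. Put
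$a = ea'e$ and $b = eb'e$. By Lemma~\ref{context}, $\cost(e,a) \leq \delta$ and
$\cost(e,b) \leq \delta$.

For $0 \leq j \leq 8k$, obtain the input $z_j$ from the default input as
follows. For $i = 1, \ldots, |u_j|$, switch the odd child of $c_{2i-1}$ if the
$i$-th letter of $u_j$ is $\opa$, and its even child otherwise. The top gate
then performs exactly the operations $u_j$, so $z_j$ has value $j \bmod 2$.
Moreover,
\[
P(z_j) = \alpha\, e_j\, \alpha' .
\]
Here $\alpha$ and $\alpha'$ do not depend on $j$, $e_0 = e$, and for $j>0$,
$e_j$ is the product obtained from $u_j$ by replacing $\opa$ with $a$ and
$\opb$ with $b$. By the definition of the $u_j$, these are idempotents with
$e_{j+1} = e_j e_{j+1} e_j$. Lemma~\ref{chain}, with $M = 8k$, gives a $j$ such
that $\cost(e_j,e_{j+1}) \leq \delta/k$. By Lemma~\ref{context},
$(z_j,z_{j+1})$ is a $(\delta/k)$-pair.

If the pairs of the children are decreasing, then $a \subseteq e$ and
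$b \subseteq e$. By monotonicity, $e_{j+1} \subseteq (e_j\, e\, e_j)^\omega =
e_j$, so the new pair is decreasing.
\end{proof}

\begin{proof}[ of Lemma \ref{collision}]
Take $N$ from Lemma \ref{shrink}. For a program on one bit, $(0,1)$ is a
$2n$-pair. Applying Lemma~\ref{shrink} on $d$ levels, we find that every
program $P'$ on $N^d$ bits has a $(2n/k^d)$-pair $(x,y)$. The cost is an
integer and $2n/k^d < 1$, so $P'(x) \subseteq P'(y)$. Hence the reversed pair
$(y,x)$ is a decreasing $2n$-pair.

Now apply Lemma~\ref{shrink} on $d$ more levels, starting from these reversed
pairs. We obtain a decreasing pair of cost $0$ for $P$. Its two behaviours
contain each other, so they are equal.
\end{proof}

\section{Why unranked trees?}\label{sec:why}

Our gates have very many inputs. By contrast, the results of \cite{invisible}
and \cite{bc} already hold for binary trees. In this section we show that the
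difference is necessary, and we find the exact condition on the input trees
which makes the lower bound true.

\begin{definition}
A VPL $K$ is \emph{wide} if there are a well matched word $z$ and contexts
$(u,v)$ and $(x,y)$, where $x$ is not well matched, such that $uwv \in K$ for
every word $w$ generated by the grammar $W \to z \mid WW \mid xWy$.
\end{definition}

A set of trees of bounded degree is never wide, because of the rule $W \to WW$.

\begin{theorem}\label{dichotomy}
It is decidable whether a given VPL $K$ is wide. Moreover:
\begin{enumerate}
\item[(a)] If $K$ is wide, then for all $c$ and $p$ there is a VPL $L$ such
that, for all large $h$, every two-way automaton with $p$ layers which
separates $K \cap L$ from $K \setminus L$ up to depth $h$ has width at least
$2^{ch}$.
\item[(b)] If $K$ is not wide, then for every VPL $L$ there is a deterministic
two-way automaton with one layer and $2^{O(h/\log\log h)}$ states which
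separates $K \cap L$ from $K \setminus L$ up to depth $h$.
\end{enumerate}
\end{theorem}

Fix any stepwise automaton for $K$. The \emph{type} $\tau(w)$ of a well matched
word $w$ is its action on the states. The types form a finite monoid, and for a
context $(x,y)$, the type $\tau(xwy)$ depends on $w$ only through $\tau(w)$.

\begin{lemma}\label{criterion}
$K$ is wide iff some word of $K$ has a well matched factor $z$ of idempotent
type such that $\tau(xzy) = \tau(z)$ for some context $(x,y)$ in which $x$ is
not well matched.
\end{lemma}

\begin{proof}
Under this condition, all the words generated by $W$ have type $\tau(z)$, so
each of them can replace $z$. Conversely, let $K$ be wide, and let $m \geq 1$
be such that the $m$-th power of every type is idempotent. The words
$z_0 = z^m$ and $z_{i+1} = (x z_i y)^m$ are generated by $W$ and have
idempotent types. We have $\tau(z_i) = \tau(z_j)$ for some $i<j$, and $z_j$ has
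the form $x^{j-i} z_i y'$.
\end{proof}

The types, and the maps on types induced by contexts (recording whether $x$ is
well matched), form finite sets which can be computed by saturation. So the
condition of Lemma~\ref{criterion} is decidable.

\begin{proof}[ of Theorem \ref{dichotomy}(a)]
Let $x$ have $s \geq 1$ unmatched brackets, and let $D$ bound the depths of
$xy$ and $z$. Define a homomorphism $\theta$ by
\[
\theta(\oa) = x, \quad \theta(\ca) = y, \quad
\theta(0) = x^{D+1} z y^{D+1}, \quad \theta(1) = x^{D+2} z y^{D+2}.
\]
For a formula $w$ of depth $h'$, the word $u\theta(w)v$ lies in $K$ and has
depth at most $sh' + O(1)$.

We check that $\theta$ is injective on formulas. In $\theta(w)$, keep only the
pairs of brackets whose content has depth at least $D$. This removes every pair
matched within a single copy of $x$, $y$ or $z$. What remains of $\theta(0)$ is
a non-empty chain of nested pairs, and what remains of $\theta(1)$ is a chain
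longer by $s$. A gate leaves at least two trees, each consisting of a chain of
$s$ pairs around what remains of a subformula. This determines $w$.

Let $L = u\,\theta(L_k^1)\,v$. This is a VPL: a non-deterministic visibly
pushdown automaton guesses $w$, using an unmatched bracket of $x$ for each
push, and such automata can be determinized \cite{visibly}. By injectivity,
$u\,\theta(L_k^0)\,v \subseteq K \setminus L$.

Take an automaton with $p$ layers and width $n$ which separates $K \cap L$ from
$K \setminus L$ up to depth $h$. We can simulate it on $u\theta(w)v$ while
reading $w$. We keep the offset within the image of the current letter in the
state, and treat $u$ and $v$ as parts of the end markers. This separates
$L_k^1$ from $L_k^0$ up to depth $h/s - O(1)$, with $p$ layers and width
$O(n)$. For $k > 2^{2psc}$, Theorem~\ref{main} gives $n \geq 2^{ch}$ for all
large $h$.
\end{proof}

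\begin{proof}[ of Theorem \ref{dichotomy}(b)]
We use the product of automata for $K$ and $L$, so that the type of a word
determines its membership in both. The type of a node is the type of its
content. Write $\sigma \preceq \sigma'$ if some context maps the type $\sigma$
to $\sigma'$. Number the equivalence classes of this preorder
$1, \ldots, \rho$, compatibly with $\preceq$. The \emph{rank} of a node is the
number of the class of its type. The rank of a child never exceeds that of its
parent.

\medskip\noindent{\it Few children have the rank of their parent.}
We claim that there is an $r \geq 2$ such that, in a word of $K$, no node has
more than $r$ children of its own rank. Otherwise, take a node with very many
such children, and cut its content $w$ just before each of them. Colour each
pair of cuts with the type of the factor between them. A monochromatic triangle
gives a factor $z = \oa w' \ca z'$ of idempotent type, where $w'$ is the
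content of one of these children. We have
$\tau(z) \preceq \tau(w) \preceq \tau(w')$, so $\tau(x'zy') = \tau(w')$ for
some context $(x',y')$. Then $x = \oa x'$ and $y = y' \ca z'$ satisfy the
condition of Lemma~\ref{criterion}, so $K$ is wide. This is a contradiction.

\medskip\noindent{\it The procedures.}
By induction on $i$, we construct a deterministic procedure $\Eval_i$ which
uses $O(h/\log\log h)$ bits. Started at a node of a word of $K$ of depth at
most $h$, it returns the type of the node if its rank is at most $i$, and
reports failure otherwise. It ends at the node where it started. $\Eval_0$
always fails, and $\Eval_\rho$, run at the root, is the required automaton.
Moving between related nodes takes only $O(\log h)$ bits for counting brackets.

Given $\Eval_{i-1}$, it is enough to compute the type of a node which is known
to have rank exactly $i$. Indeed, $\Eval_i$ can then go through the nodes of
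the given subtree in the order of their closing brackets. It computes the type
of each from its letters and the types of its children, and fails at the first
node of rank greater than $i$. The children of the current node have rank at
most $i$, so their types can be computed one at a time. A counter of the
relative depth lets it return to the starting node.

\medskip\noindent{\it Principal nodes.}
So let $\nu$ have rank $i$, and fix a number $b \geq 1$. A node of rank $i$ in
the subtree of $\nu$ is \emph{principal} if its distance from $\nu$ is a
multiple of $b$. The \emph{inputs} of a principal node $\mu$ are the principal
nodes $b$ levels below it, numbered from left to right. There are at most
$t = r^b$ of them.

Encode types as elements of $V = \mathbb{Z}_2^{\kappa}$, for a constant
$\kappa$. The type of $\mu$ is $\varphi_\mu(\xi)$, where $\xi \in V^t$ lists
the types of its inputs, padded with zeros. The function
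$\varphi_\mu : V^t \to V$ is determined by the rest of the content of $\mu$; we
let it be zero on invalid codes. Using $\Eval_{i-1}$ to recognize and evaluate
nodes of lower rank, and $O(t + \log h)$ further bits, we can do each of the
following:
\begin{itemize}
\item evaluate $\varphi_\mu$ at a given argument, scanning the content of $\mu$
with a stack of $b$ types;
\item move from $\mu$ to its input with a given number, or find that there is
none;
\item move from an input of $\mu$ to $\mu$ and learn its number, by counting
the inputs passed on the way to the left.
\end{itemize}

\medskip\noindent{\it The recursion.}
We use two global registers $R_0,R_1 \in V^t$ and one global table
$A: V^t \to V$. Let $\mu$ be a principal node at distance $jb$ from $\nu$. Its
\emph{output cell} is the coordinate of $R_{j \bmod 2}$ given by its number as
an input, or the first coordinate if $\mu = \nu$. The procedure $\Add(\mu)$
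adds the type of $\mu$ to its output cell. It leaves the rest of $R_0$, $R_1$
and $A$ as it found them, whatever they contain. Writing $R$ for
$R_{(j+1) \bmod 2}$, it performs the following round twice:
\begin{enumerate}
\item for every $\zeta \in V^t$, add $\varphi_\mu(\zeta + R)$ to $A[\zeta]$;
\item call $\Add$ on each input of $\mu$;
\item add $A[R]$ to the output cell of $\mu$;
\item call $\Add$ on each input of $\mu$.
\end{enumerate}
Let $R^*$ and $A^*$ be the initial contents. By induction, steps 2 and 4 each
add $\xi$ to $R$ and change nothing else. Addition is modulo $2$, so $R$ equals
$R^*$ in step 1 and $R^* + \xi$ in step 3. In the first round, step 3 adds
$A^*[R^*+\xi] + \varphi_\mu(\xi)$. In the second round, step 1 restores
$A = A^*$, and step 3 adds $A^*[R^*+\xi]$. The sum is $\varphi_\mu(\xi)$, as
required. So calling $\Add(\nu)$ with all registers zero gives the type of
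$\nu$.

\medskip\noindent{\it Memory.}
A suspended call stores only two bits, which give its round and its step. Its
node, its output cell and the number of the current input are recovered from
the position of the head. Apart from the memory of $\Eval_{i-1}$, we therefore
use
\[
2(h/b+1) + \kappa\, 2^{\kappa t} + O(t + \log h)
\]
bits. For large $h$, take the largest $b$ with
$\kappa r^b \leq \frac12 \log_2 h$. Then $b = \Theta(\log\log h)$, the table
has $O(\sqrt h)$ bits, and the total is $O(h/\log\log h)$.
\end{proof}

\section{Conclusion}

Theorem \ref{main} applies to any device which becomes a small two-way
automaton once the depth is bounded.

\begin{itemize}
\item A non-deterministic tree-walking automaton, running on the first-child,
next-sibling encoding of a tree, can be simulated on the word with $O(h)$
states, by counting brackets. So it cannot recognize the encoding of $L_2^1$,
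which gives the theorem of \cite{bc}. This remains true if it also has a work
tape of $o(h)$ bits, where $h$ is the depth of the unranked tree.
\item A non-deterministic two-way visibly pushdown automaton \cite{dfrt} with
$s$ stack symbols becomes a two-way automaton with $O(h s^h)$ states. So it
cannot recognize $L_k^1$ for $k > s^2$, however many states it has. No fixed
stack alphabet suffices for all VPLs.
\item The proof never uses the fact that the transitions are the same at every
position. So the lower bound holds even if the automaton is told the length of
the input and the position of its head for free.
\end{itemize}

Some questions remain open. Our hard words are extremely long, so we obtain no
useful bound in terms of the length of the input. The proof does not cover
pebbles or randomization. We do not know whether $O(h/\log\log h)$ is optimal
for binary trees. Finally, Theorem~\ref{dichotomy} classifies the promises $K$,
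but not the individual languages $L$. We do not know whether one can decide if
a given VPL can be recognized with $o(h)$ bits and two-way access.

\end{document}
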